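\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Q}{\mathrm Q}
\newcommand{\W}{\mathrm W}
\newcommand{\g}{\mathfrak g}
\newcommand{\ind}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Decay of correlations in the ordered phase]{The Decay of Correlations of the 1d Long-Range Ising Model in the Whole Ordered Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the decay of the truncated two-point correlation of the one-dimensional Ising model with $J(r)=r^{-\alpha}$, for every $\alpha\in(1,2]$ and every $\beta>\beta_c$. If $\alpha<2$, it is asymptotic to $\beta\chi^2r^{-\alpha}$, where $\chi<\infty$ is the susceptibility. If $\alpha=2$, its exponent is $\min\{2,4\beta m^2-2\}$, where $m$ is the spontaneous magnetization, and the law $\beta\chi^2r^{-2}$ holds whenever $\beta m^2>1$.
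\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A brief history of the problem}

In 1969, Dyson \cite{Dy} proved that the Ising chain with coupling $J(r)=r^{-\alpha}$ orders at low temperature if $1<\alpha<2$. In 1982, Fr\"ohlich and Spencer \cite{FS} settled the case $\alpha=2$, and Imbrie \cite{Im} showed that truncated correlations then decay like $r^{-2}$ for large $\beta$. They cannot decay faster than the coupling, by a result of Iagolnitzer and Souillard \cite{IS}.

In 1988, Aizenman, Chayes, Chayes and Newman \cite{ACCN} proved that the magnetization jumps at $\beta_c$ when $\alpha=2$. Imbrie and Newman \cite{IN} then established an intermediate ordered phase, predicted in \cite{BCRS}, by proving a \emph{lower} bound on the correlations with a temperature-dependent exponent.

For $\alpha<2$, a low-temperature cluster expansion was developed by Cassandro, Merola, Picco and Rozikov \cite{CMPR}, for part of the range of $\alpha$ and with a large nearest-neighbor coupling. In 2026, Bissacot and Corsini \cite{BC} removed both restrictions. They proved that $\av{\sigma_0;\sigma_x}^+_\beta\le 2e^{-c\beta}|x|^{-\alpha}$ for all $\alpha\in(1,2]$, provided that $\beta$ is sufficiently large.

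Away from perturbative regimes, the exact asymptotics for $\beta<\beta_c$ are due to Newman and Spohn \cite{NSp}; see also Aoun \cite{Ao}. For the nearest-neighbor model on $\Z^d$, exponential decay for all $\beta>\beta_c$ was proved by Duminil-Copin, Goswami and Raoufi \cite{DGR}, and reproved by Gunaratnam, Panagiotis, Panis and Severo \cite{GPPS} by sprinkling random currents. We know of no corresponding result for the chain with $\alpha<2$. For $\alpha=2$, Bhattacharya \cite{Bh1} recently showed that $2\beta_cm(\beta_c)^2=1$ and that the susceptibility is infinite in an ordered interval next to $\beta_c$. His preprint \cite{Bh2} announces further critical and ordered-phase laws. We have not compared these two works with ours in detail, and they may overlap with Section~\ref{sec:droplets} and with the exponent formula in Theorem~\ref{thm:B}. We do not use them in any proof.

\subsection{Description of the results}

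Write
\[
m=m(\beta)=\av{\sigma_0}^+_\beta,\qquad G(x)=\av{\sigma_0\sigma_x}^+_\beta-m^2,\qquad \chi=\sum_{x\in\Z}G(x),
\]
and $\beta_c=\inf\{\beta:m(\beta)>0\}$. We extend the two-point estimate of \cite{BC} from large $\beta$ to the whole ordered phase and identify the constant.

Section~\ref{sec:prelim} lists the classical facts that we use and proves the sharp lower bound. In Section~\ref{sec:less}, we show that the odd part of a random current is unlikely to be large unless it is attached to the boundary. This leads to the following theorem.

\begin{theorem}\label{thm:A}
If $1<\alpha<2$ and $\beta>\beta_c$, then $\chi<\infty$ and
\begin{equation}\label{eq:main}
\lim_{|x|\to\infty}|x|^\alpha G(x)=\beta\chi^2 .
\end{equation}
\end{theorem}

For $\alpha=2$, a long bond competes with a large droplet of the minus phase. In Section~\ref{sec:droplets}, we bound the probability of such a droplet with the optimal exponent. In Section~\ref{sec:two}, we show that bonds and droplets are the only two mechanisms, and obtain:

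\begin{theorem}\label{thm:B}
If $\alpha=2$ and $\beta>\beta_c$, then
\[
G(x)=|x|^{-\min\{2,\;4\beta m^2-2\}+o(1)}\qquad\text{as }|x|\to\infty .
\]
If moreover $\beta m^2>1$, then $\chi<\infty$ and \eqref{eq:main} holds.
\end{theorem}

The lower bound in Theorem~\ref{thm:B} goes back to \cite{IN}; we include a short proof. No cluster expansion is used.

\section{Preliminaries}\label{sec:prelim}

\subsection{The model}

Let $J_{uv}=J(u-v)=|u-v|^{-\alpha}$ for $u\ne v$, and $J(A,B)=\sum_{u\in A,v\in B}J_{uv}$. On a finite set, the Ising model with field $h$ has weights
\[
\exp\Big(\beta\sum_{\{u,v\}}J_{uv}\sigma_u\sigma_v+\sum_uh_u\sigma_u\Big).
\]
This is the normalization of \cite{BC}. The plus boundary condition on $\Lambda$ is the field $\beta J(u,\Lambda^c)$. The plus state is the limit $\Lambda\uparrow\Z$; it is translation invariant and mixing.

Unless stated otherwise, $\sigma,\sigma'$ are independent samples of the plus state, and $\PP,\EE$ refer to their law. We put $s=(\sigma+\sigma')/2$ and $t=(\sigma-\sigma')/2$, so that $G(x)=2\EE[t_0t_x]$. Intervals are intervals of $\Z$, and $\bar\sigma_I$ is the average of $\sigma$ over $I$. The letters $c,C$ denote positive constants that may change from line to line.

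\subsection{Crucial inequalities}

Besides the Griffiths and FKG inequalities, the switching lemma \cite{Ai} and the random-cluster representation \cite{ACCN,Gr}, we use the following results. See \cite{FV} for general background.

\begin{itemize}
\item[(F1)] (Ginibre \cite{Gi}.) For ferromagnetic couplings and nonnegative fields, every monomial in the variables $s_u,t_u$ has nonnegative expectation.
\item[(F2)] (Lebowitz \cite{Le}.) If $\av\cdot$ and $\av\cdot'$ have the same ferromagnetic couplings and fields $h\ge|h'|$, then $|\av{\sigma_u}'|\le\av{\sigma_u}$ and
\[
\av{\sigma_u\sigma_v}-\av{\sigma_u\sigma_v}'\ge\big|\av{\sigma_u}\av{\sigma_v}'-\av{\sigma_u}'\av{\sigma_v}\big| .
\]
\item[(F3)] (Lee--Yang.) The partition function does not vanish if $\operatorname{Re}h_u>0$ for all $u$. In a constant field $h>0$, the Gibbs state is unique and the pressure is differentiable in $h$.
\item[(F4)] (Gaussian domination \cite{FILS}.) Consider the torus $\Z/N\Z$, $N$ even, with periodized coupling and a constant field. If $\sum_uf_u=0$, then
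\[
\log\av{e^{\sum_uf_u\sigma_u}}\le\frac1{2\beta N}\sum_{k\ne0}\frac{|\hat f(k)|^2}{E(k)},\qquad E(k)=\sum_{x\neq0}J(x)(1-\cos kx).
\]
\item[(F5)] (Raoufi \cite[Corollary 1]{Ra}.) The function $m$ is continuous on $(\beta_c,\infty)$.
\item[(F6)] (\cite{ACCN}.) If $\alpha=2$ and $m(\beta)>0$, then $2\beta m(\beta)^2\ge1$.
\end{itemize}

\subsection{Monotonicity and the lower bound}

\begin{lemma}\label{lem:lower}
The function $G$ is nonincreasing on $\mathbb N$, and $\liminf_{x\to\infty}G(x)/J(x)\ge\beta\chi^2\in(0,\infty]$.
\end{lemma}

\begin{proof}
Since $J(x)=\Gamma(\alpha)^{-1}\int_0^\infty e^{-yx}y^{\alpha-1}dy$, the plus state is reflection positive through sites and through bonds \cite{FILS}. The Cauchy--Schwarz inequality for the functions $\sigma_u-m$ gives $G(n)^2\le G(n-1)G(n+1)$ for $n\ge1$. A bounded nonnegative sequence with this property is nonincreasing.

Fix $M$, let $x>2M$, and define
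\[
\Delta=2\beta\sum_{|u|\le M,\ |v-x|\le M}J_{uv}(s_us_v+t_ut_v).
\]
Let $\EE'$ be the expectation tilted by $e^{-\Delta}$, which amounts to deleting these couplings in both copies. Expanding $e^\Delta$ and using (F1),
\[
\EE[t_0t_x]=\frac{\EE'[t_0t_xe^\Delta]}{\EE'[e^\Delta]}\ge\frac{2\beta}{\EE'[e^\Delta]}\sum_{u,v}J_{uv}\,\EE'[t_0t_ut_vt_x].
\]
As $x\to\infty$, $\|\Delta\|_\infty\to0$, so mixing gives $\EE'[t_0t_ut_vt_x]-G(u)G(v-x)/4\to0$. Hence $\liminf G/J\ge\beta(\sum_{|u|\le M}G(u))^2$, and $M$ is arbitrary.
\end{proof}

\begin{corollary}\label{cor:window}
Let $Y_r=[r,2r]$. If $\chi<\infty$ and
\begin{equation}\label{eq:window}
\sum_{y\in Y_r}G(y)\le(\beta\chi^2+o(1))\sum_{y\in Y_r}J(y)\qquad(r\to\infty),
\end{equation}
then \eqref{eq:main} holds.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:lower}, $\sum_{Y_r}|G-\beta\chi^2J|=o(r^{1-\alpha})$. Now bound $G(x)$ by its average over $[(1-\varepsilon)x,x]$ and let $\varepsilon\downarrow0$.
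\end{proof}

\section{Correlations for $1<\alpha<2$}\label{sec:less}

In this section, $1<\alpha<2$ and $\beta>\beta_c$ are fixed.

\subsection{Large deviations}

\begin{lemma}\label{lem:gauss}
If $I$ is an interval, $f:I\to[-1,1]$ and $\rho>0$, then
\[
\PP\Big(\Big|\sum_{u\in I}f_u(\sigma_u-m)\Big|\ge\rho|I|\Big)\le2e^{-c\rho^2|I|^{2-\alpha}} .
\]
In particular, $\PP(\sum_{u\in I}\sigma_u\sigma'_u\le0)\le4e^{-c|I|^{2-\alpha}}$.
\end{lemma}

\begin{proof}
Apply (F4), in a field $h>0$, to $\lambda f$ minus its mean over the torus. Let $N\to\infty$. By (F3), the measures converge locally and the average spin converges in probability to the magnetization. Then let $h\downarrow0$. Since $E(k)\ge c|k|^{\alpha-1}$, we obtain
\[
\log\EE\big[e^{\lambda\sum f_u(\sigma_u-m)}\big]\le C\lambda^2\int_{-\pi}^\pi|\hat f(k)|^2|k|^{1-\alpha}dk\le C\lambda^2|I|^\alpha .
\]
For the last step, use $|\hat f|\le|I|$ when $|k|\le1/|I|$ and Parseval's identity elsewhere. Chernoff's bound gives the first claim. For the second, apply it to $\sigma'$ with $f=1$, and then to $\sigma$ with $f=\sigma'$.
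\end{proof}

\subsection{Random currents}

Let $\Lambda$ be a finite interval. Add a vertex $\g$ with $J_{u\g}=J(u,\Lambda^c)$. A current $n$ assigns a nonnegative integer to each edge of $\Lambda\cup\{\g\}$. Its weight is $w(n)=\prod_e(\beta J_e)^{n_e}/n_e!$, and $\partial n$ is the set of sites of $\Lambda$ with odd degree. Let $Z=\sum_{\partial n=\emptyset}w(n)$.

For $A\subset\Lambda$, let $\Q^A$ give mass $w(n_1)w(n_2)/Z^2$ to each pair with $\partial n_1=A$ and $\partial n_2=\emptyset$. Its total mass is $\av{\sigma_A}^+_\Lambda\le1$. Clusters and connections refer to the edges with $n_1+n_2>0$, and $C_\g$ is the cluster of $\g$.

Give the sign $+1$ to $C_\g$ and independent uniform signs to the other clusters. Let $\tau_u$ be the sign of the cluster of $u$. The switching lemma says that $\Q^A[\tau_B]=\av{\sigma_{A\triangle B}}^+_\Lambda\av{\sigma_B}^+_\Lambda$ for all $B\subset\Lambda$. By linearity,
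\begin{equation}\label{eq:xor}
\Q^A[f(\tau)]=\EE_\Lambda[\sigma_Af(\sigma\sigma')]
\end{equation}
for every $f$, where $\EE_\Lambda$ refers to two copies with plus boundary condition.

Since $t_a=\sigma_a(1-\sigma_a\sigma_a')/2$, it follows that $\EE_\Lambda[t_{a_1}\cdots t_{a_j}]=\Q^A(\tau_{a_1}=\dots=\tau_{a_j}=-1)$ for $A=\{a_1\}\triangle\cdots\triangle\{a_j\}$. A cluster other than $C_\g$ contains an even number of the $a_i$, counted with multiplicity. Thus
\begin{equation}\label{eq:twofour}
2\EE_\Lambda[t_0t_y]=\Q^{\{0,y\}}(0\notin C_\g),\qquad
\Q^A(a_1,\dots,a_4\notin C_\g)\le4\EE_\Lambda[t_{a_1}t_{a_2}t_{a_3}t_{a_4}].
\end{equation}

Let $\gamma_a$ be the connected component of $a$ in the graph of edges where $n_1$ is odd. The next estimate is the key to Theorem~\ref{thm:A}. As in \cite{GPPS}, it rests on sprinkling. Here we resample only the even edges leaving $\gamma_a$, which does not change $\gamma_a$.

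\begin{proposition}\label{prop:odd}
For every finite $A$, every $a\in\Z$ and all $k,L\ge1$,
\[
\limsup_{\Lambda\uparrow\Z}\Q^A\big(a\notin C_\g,\ |\gamma_a\cap[a-L,a+L]|\ge k\big)\le CL\exp\big(-ck^{(2-\alpha)/5}\big),
\]
with constants independent of $A,a,k,L$.
\end{proposition}

\begin{proof}
Let $\ell=\lceil k^{1/5}\rceil$. If $C_\g$ misses an interval $I$, then $\sum_I\tau_u$ is conditionally symmetric. So \eqref{eq:xor} gives
\[
\Q^A(C_\g\cap I=\emptyset)\le2\Q^A\Big(\sum_I\tau_u\le0\Big)\le2\PP_\Lambda\Big(\sum_I\sigma_u\sigma_u'\le0\Big).
\]
By Lemma~\ref{lem:gauss}, at a cost $CLe^{-c\ell^{2-\alpha}}$ we may assume that $C_\g$ meets $(u,u+\ell]$ for every $u\in[a-L,a+L]$.

Let $F$ be the set of edges with exactly one endpoint in $\gamma_a$. Condition on $n_2$, on the parities of $n_1$, which determine $F$, and on $n_1$ outside $F$. The variables $n_1(e)$, $e\in F$, are then independent and even, and $n_1(e)=0$ with probability $1/\cosh(\beta J_e)$.

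Let $C^-$ be the cluster of $\g$ obtained by setting $n_1=0$ on $F$. It is determined by the conditioning. If $a\notin C_\g$, then $C_\g=C^-$, this set is disjoint from $\gamma_a$, and $n_1$ vanishes on all edges from $\gamma_a$ to $C^-$. On the event under consideration, at least $k$ of these edges have length at most $\ell$. The conditional probability that $n_1$ vanishes on them is at most $\exp(-ck\ell^{-2\alpha})\le\exp(-ck^{1/5})$.
\end{proof}

\subsection{Sums over trails}

We recall the backbone expansion \cite{Ai,AF}. For a set $H$ of edges of $\Lambda\cup\{\g\}$, let
\[
Z_H(A)=\sum_{\eta\subset H,\ \partial\eta=A}x^\eta,\qquad x^\eta=\prod_{e\in\eta}\tanh(\beta J_e).
\]
The Ising model with couplings restricted to $H$ has $\av{\sigma_A}_H=Z_H(A)/Z_H(\emptyset)$. We omit $H$ when it contains all edges. Under $\Q^A$, the odd edges of $n_1$ form a given $\eta$ with $\partial\eta=A$ with mass $x^\eta/Z(\emptyset)$.

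Fix an order on the edges, and explore $\eta$ from a site $a$ as follows. At the current site, inspect the incident edges of $H$ not yet inspected, in order, until one belongs to $\eta$; then cross it. A \emph{trail} is a possible initial segment $\pi$ of this walk that avoids $\g$. Its number of steps is $|\pi|$, and it determines the set $\bar\pi$ of inspected edges. Define
\[
\W_H(\pi)=x^\pi Z_{H\setminus\bar\pi}(\emptyset)/Z_H(\emptyset).
\]
Then $\W_H(\pi)\le x^\pi$ and $\W_H(\pi\circ\pi')=\W_H(\pi)\W_{H\setminus\bar\pi}(\pi')$.

If $\pi$ goes from $a$ to $u$, the sets $\eta$ with $\partial\eta=A$ whose walk begins with $\pi$ have total mass $\W_H(\pi)\av{\sigma_{A\triangle\{a\}\triangle\{u\}}}_{H\setminus\bar\pi}$. For trails with the same number $n$ of steps, these events are disjoint. Taking $A=\{a\}\triangle\{u\}$ and $A=\{a\}$, we get
\begin{equation}\label{eq:trails}
\sum_{\pi:a\to u,\ |\pi|=n}\W_H(\pi)\le1,\qquad
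\sum_u\sum_{\pi:a\to u,\ |\pi|=n}\W_H(\pi)\av{\sigma_u}_{H\setminus\bar\pi}\le1 .
\end{equation}

\begin{lemma}\label{lem:trails}
There is $K$, independent of $\Lambda$, with the following property. If $k\ge2$ and $H$ contains all edges not touching some $S\subset\Lambda$ with $|S|\le k$, then the sum of $\W_H(\pi)$ over all trails from $a$ with $|\pi|\le k$ is at most $k^K$.
\end{lemma}

\begin{proof}
Let $|S'|\le2k$ and $u\notin S'$. Deleting all couplings touching $S'$ from the plus state produces a measure $\av\cdot'$ with density at most $e^{Ck}$. Take an interval $I\ni u$ of length $C'k^{1/(2-\alpha)}$, with $C'$ large. By Lemma~\ref{lem:gauss}, $\av{\bar\sigma_I}'\ge m/4$. So some $y\in I\setminus S'$ has $\av{\sigma_y}'\ge m/4$, and Griffiths' inequalities give
\[
\av{\sigma_u}'\ge\av{\sigma_u\sigma_y}'\av{\sigma_y}'\ge ck^{-\alpha/(2-\alpha)} .
\]

Split a trail at its first visit to its final site $u$. By the first bound in \eqref{eq:trails}, the closed part contributes a factor at most $k+1$, and the initial parts with $u\in S$ contribute at most $k(k+1)$. For an initial part $\pi$ with $u\notin S$, let $S'$ consist of $S$ and the earlier sites of $\pi$. Then $H\setminus\bar\pi$ contains all edges not touching $S'$, so $\av{\sigma_u}_{H\setminus\bar\pi}\ge\av{\sigma_u}'$. The second bound in \eqref{eq:trails} finishes the proof.
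\end{proof}

\subsection{Two-point correlations}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:twofour}, we must bound $\sum_{y\in Y_r}\Q^{\{0,y\}}(0\notin C_\g)$. We let $\Lambda\uparrow\Z$ first and $r\to\infty$ afterwards. If $0\notin C_\g$, the walk from $0$ along the odd edges of $n_1$ reaches $y$. Stopped at its first visit to $y$, it is called the backbone. A given backbone $\pi$ has mass at most $\W(\pi)$.

Fix $D\ge(3K+\alpha)/(\alpha-1)$ and an integer $k_*\ge2$. The \emph{levels} are the numbers $2^jk_*\le r^{1/(2D+4)}$, $j\ge0$, and $k_0$ is the largest one. A backbone with $|\pi|\le k_0$ has level $k$ if $k$ is the smallest level with $|\pi|\le k$. Its longest step then has length at least $r/k$. The constants $C$ below do not depend on $k_*$.

\emph{Backbones with more than $k_0$ steps.} By Lemma~\ref{lem:trails}, the mass of the event that one of the first $k_0$ steps is longer than $r^{D'}$ is at most $Ck_0^Kr^{D'(1-\alpha)}$. This is $O(r^{-3})$ for a large constant $D'$. If there is no such step, $\gamma_0$ has at least $\sqrt{k_0}$ sites within distance $k_0r^{D'}$ of $0$. By Proposition~\ref{prop:odd}, this also has mass $O(r^{-3})$. The sum over $y$ is $o(r^{1-\alpha})$.

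\emph{Level $k$, with a second step longer than $k^D$.} Cut the backbone at the two long steps and apply Lemma~\ref{lem:trails} to the three pieces, starting with the last. The total mass, summed over $y$, is at most
\[
Ck^{3K}(r/k)^{1-\alpha}k^{D(1-\alpha)}\le Cr^{1-\alpha}/k .
\]

\emph{Level $k$, with no such second step.} The longest step $e=(u,v)$ satisfies $|u|,|y-v|\le k^{D+1}\le\sqrt r$, so $J_{uv}=(1+o(1))J(y)$. Replace the odd value $n_1(e)$ by an arbitrary even value. The total weight of the odd values is $\tanh(\beta J_{uv})$ times that of the even values. The new sources are $\{0\}\triangle\{u\}\triangle\{v\}\triangle\{y\}$, and $0,u,v,y$ remain outside $C_\g$.

If $k>k_*$, one of the two remaining pieces has at least $k/4$ steps. In the new configuration, $\gamma_0$ or $\gamma_y$ therefore has at least $\sqrt k/2$ sites within distance $k^{D+1}$ of $0$ or $y$, respectively. Summing Proposition~\ref{prop:odd} over $u,v$ gives mass at most
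\[
CJ(y)k^{3D+3}\exp(-ck^{(2-\alpha)/10})\le CJ(y)/k .
\]
If $k=k_*$, then \eqref{eq:twofour} and mixing bound the mass by
\[
(4\beta+o(1))J(y)\sum_{u,v}\EE[t_0t_ut_vt_y]=(\beta+o(1))J(y)\Big(\sum_{|u|\le k_*^{D+1}}G(u)\Big)^2 .
\]

Summing over the levels,
\[
\limsup_{r\to\infty}\frac{\sum_{Y_r}G}{\sum_{Y_r}J}\le\beta\Big(\sum_{|u|\le k_*^{D+1}}G(u)\Big)^2+\frac C{k_*}.
\]
The right-hand side is finite, so $\chi<\infty$ by Lemma~\ref{lem:lower}. Letting $k_*\to\infty$ gives \eqref{eq:window}, and Corollary~\ref{cor:window} applies.
\end{proof}

\section{Droplet estimates for $\alpha=2$}\label{sec:droplets}

From now on, $\alpha=2$ and $\beta>\beta_c$. Applying (F6) at a point of $(\beta_c,\beta)$ shows that
\[
\kappa:=4\beta m^2-2>0 .
\]
This section is devoted to the following substitute for Lemma~\ref{lem:gauss}.

\begin{proposition}\label{prop:droplet}
For all $\rho,\varepsilon>0$ there is $C$ such that $\PP(|\bar\sigma_I-m|\ge\rho)\le C|I|^{-\kappa+\varepsilon}$ for every interval $I$.
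\end{proposition}

Let $\phi_{B,\beta}$ be the free random-cluster measure on an interval $B$, with cluster weight $2$ and edge parameters $p_e=1-e^{-2\beta J_e}$. Let $\phi$ be the wired measure on $\Z$. The free Ising model and the plus state are recovered by giving independent uniform signs to finite clusters and the sign $+1$ to infinite ones.

We use two standard comparisons. First, given all edges not contained in $B$, the edges in $B$ dominate $\phi_{B,\beta}$. Second, if $\beta'<\beta$, then $\phi_{B,\beta}$ dominates the union of $\phi_{B,\beta'}$ and an independent percolation with parameters $\tanh((\beta-\beta')J_e)$.

\subsection{Two auxiliary lemmas}

Given $\delta>0$, call an interval $I$ \emph{crowded} if at most two clusters together cover at least $(m+\delta)|I|$ of its sites.

\begin{lemma}\label{lem:upper}
In the plus state, and in the free model on any interval containing $I$, the event $\{\bar\sigma_I\ge m+\delta\}$ has probability at most $Ce^{-c|I|}$. The same holds for the event that $I$ is crowded.
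\end{lemma}

\begin{proof}
Choose $M$ so that an interval of length $M$ with plus boundary condition has mean magnetization at most $m+\delta/2$. By FKG, the spins in $I$ are dominated by independent copies of such intervals, and Hoeffding's inequality applies. If $I$ is crowded, then with conditional probability at least $1/8$ the two clusters are positive and the others have a nonnegative sum over $I$. In that case $\bar\sigma_I\ge m+\delta$.
\end{proof}

For an interval $B$, put $b^B_u=J(u,B^c)$. For large $B$ we have $\sum_{u\in B}b^B_u\le3\log|B|$. Hence the field $\theta b^B$ changes probabilities by a factor of at most $|B|^{6\theta}$. Nevertheless, it selects the plus phase for every $\theta>0$. This use of the Lee--Yang theorem is classical; see \cite{MMP}.

\begin{lemma}\label{lem:weak}
Let $\beta_0,\theta>0$. In the model on $B$ with inverse temperature $\beta_0$ and field $\theta b^B$, we have $\av{\sigma_u}\to m(\beta_0)$ as $\operatorname{dist}(u,B^c)\to\infty$.
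\end{lemma}

\begin{proof}
Take a sequence $(B_n,u_n)$ with $\operatorname{dist}(u_n,B_n^c)\to\infty$, and let $F_n(z)=\av{\sigma_{u_n}}$ in the field $zb^{B_n}$. By (F3), $F_n$ is analytic for $\operatorname{Re}z>0$. Adding $w>0$ to the field at $u_n$ multiplies the partition function by $\cosh w+F_n(z)\sinh w$, which is nonzero by (F3). So the $F_n$ omit $(-\infty,-1)$ and form a normal family.

For real $z\ge\beta_0$ the field dominates the plus boundary condition, so $F_n(z)\ge m(\beta_0)$. The field also tends to zero near $u_n$. Imposing the plus boundary condition on a large fixed interval around $u_n$ gives $\limsup F_n(z)\le m(\beta_0)$. By Vitali's theorem, $F_n\to m(\beta_0)$ on the whole half-plane.
\end{proof}

\subsection{A giant cluster with free boundary condition}

The next proof adapts the surface tension argument of Lebowitz and Pfister \cite{LP}. The passage through weak boundary fields and sprinkling follows the ideas of Bodineau \cite{Bo} and Severo \cite{Se}.

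\begin{lemma}\label{lem:giant}
For every $\delta>0$, there is a sequence of intervals $B$ of even length tending to infinity along which
\[
\phi_{B,\beta}\big(\text{some cluster has at least }(m-\delta)|B|\text{ sites}\big)\to1 .
\]
\end{lemma}

\begin{proof}
Let $0<\rho<\min\{\delta,m\}/50$. By (F5), there is $\beta_0\in(\beta_c,\beta)$ with $m(\beta_0)\ge m-\rho$. Put
\[
\Delta=\frac{\beta-\beta_0}2,\qquad\lambda=\min\Big\{1,\frac{\rho m^2\Delta}{128}\Big\},\qquad a=\lambda\rho,\qquad\theta=\frac{a\rho^2}{100}.
\]
For a large even $\ell$, let $N=\lfloor\ell^{a/4}\rfloor$ and $j=\lfloor\frac a2\log\ell\rfloor$. Let $B$ consist of consecutive intervals $I_0,\dots,I_{N+1}$ of length $\ell$, and let $U=I_1\cup\dots\cup I_N$. For $1\le i\le N$, put $X_i=\bar\sigma_{I_i}-\bar\sigma_U$ and define the field $h^i$ by $\sum_uh^i_u\sigma_u=\lambda(\log\ell)X_i$.

\emph{Step 1: the magnetization profile is flat.} Fix $i$ and $\beta'\in[\beta_0,\beta_0+\Delta]$. Let $\mu_u$ and $\nu_u$ be the magnetizations in $B$ at $\beta'$, in the fields $\theta b^B+|h^i|$ and $\theta b^B+h^i$ respectively. These fields tend to zero uniformly near $U$. By Lemma~\ref{lem:weak} and Griffiths' inequalities, $|\mu_u-m|\le2\rho$ on $U$ for large $\ell$. Put $g_u=\nu_u/\mu_u\in[-1,1]$.

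Let $\Phi_i(\beta')$ be the logarithm of the ratio of the first partition function to the second. Then $|\Phi_i|\le2\lambda\log\ell$, and (F2) gives
\[
\Phi_i'(\beta')\ge\frac{m^2}4\sum_{d\ge1}\frac{S_d}{d^2},\qquad S_d=\sum_{u,u+d\in U}|g_{u+d}-g_u| .
\]
Let $O_i=\max_{1\le k\le N}|\bar g_{I_i}-\bar g_{I_k}|$. For $d\le\rho\ell$, translate $I_i$ towards $I_k$ in steps of size $d$, until less than $d$ remains. Each term of $S_d$ is used at most $\lceil\ell/d\rceil$ times, so $O_i\le2S_d/d+2\rho$. Summing over $d\le\rho\ell$,
\[
\Phi_i'(\beta')\ge\frac{m^2}{16}(O_i-2\rho)\log\ell .
\]
On the other hand, $\Phi_i'\ge0$ and $\sum_i\int\Phi_i'\,d\beta'\le4N\lambda\log\ell$. So there are a value $\beta'$ and a set $\mathcal I$ of at least $N/2$ indices such that $\Phi_i'(\beta')\le8\lambda\Delta^{-1}\log\ell$ for $i\in\mathcal I$. Fix this $\beta'$.

For $i\in\mathcal I$ we get $O_i\le3\rho$. Since $|\nu_u-mg_u|\le2\rho$, the mean of $X_i$ in the field $\theta b^B+h^i$ is at most $7\rho$. By convexity of the logarithm of the partition function, $\av{\ell^{\lambda X_i}}\le\ell^{7a}$ in the field $\theta b^B$. Apply Markov's inequality, remove this field, and use spin-flip symmetry. In the free model at $\beta'$, the event $\{|X_i|\ge8\rho\}$ thus has probability at most $2\ell^{-a+12\theta}$.

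Let $\omega\sim\phi_{B,\beta'}$. By Markov's inequality and a union bound, with probability tending to one the conditional probability of $\{|X_i|\ge8\rho\}$ given $\omega$ is smaller than $\ell^{-a/2}\le2^{-j-1}$ for all $i\in\mathcal I$.

For a cluster $C$, write $d_i(C)=|C\cap I_i|/\ell$ and $d(C)=|C\cap U|/|U|$. Given $\omega$, any $j$ clusters receive prescribed signs, and the others contribute nonnegatively to $X_i$, with probability at least $2^{-j-1}$. Therefore, with probability tending to one,
\begin{equation}\label{eq:flat}
\sum_{C\in\mathcal C}|d_i(C)-d(C)|<8\rho\quad\text{for all $i\in\mathcal I$ and all families $\mathcal C$ of at most $j$ clusters.}
\end{equation}

\emph{Step 2: a seed.} Consider one interval $I$ of length $\ell$, at $\beta_0$. In the field $\theta b^I$, the mean of $\bar\sigma_I$ is at least $m-2\rho$, so $\{\bar\sigma_I\ge m-3\rho\}$ has probability at least $\rho/2$. In the free model, its probability is at least $\frac\rho2\ell^{-6\theta}$.

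Call $I$ a \emph{seed} if at most $j$ clusters of the configuration inside $I$ cover $(m-5\rho)\ell$ sites. This event is increasing. All clusters but the $j$ largest have at most $\ell/j$ sites. So if $I$ is not a seed, Hoeffding's inequality bounds the conditional probability of $\{\bar\sigma_I\ge m-3\rho\}$ by $e^{-2\rho^2j}\le C\ell^{-100\theta}$. Hence $\phi_{I,\beta_0}(I\text{ is a seed})\ge\ell^{-7\theta}$.

Since $N\ell^{-7\theta}\to\infty$, domination by independent intervals shows that, with probability tending to one, some $I_i$ with $i\in\mathcal I$ is a seed in $\omega$. By \eqref{eq:flat}, there is then a family $\mathcal C$ of at most $j$ clusters of total $d$-mass at least $m-13\rho$.

\emph{Step 3: sprinkling.} Add independent edges with parameters $\tanh(\Delta J_e)$. Suppose that $\mathcal C$ is split into two parts, each of $d$-mass at least $9\rho$. By \eqref{eq:flat}, each part has at least $\rho\ell$ sites in every $I_i$, $i\in\mathcal I$. The total coupling between the parts is thus at least $\rho^2N/2$, and no added edge joins them with probability at most $e^{-cN}$.

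There are at most $2^j\le\ell$ splittings, so with probability tending to one all of them are joined. The resulting components then cannot be grouped into two parts that both contain $d$-mass at least $9\rho$ of $\mathcal C$. As $m-13\rho\ge27\rho$, one component has $d$-mass at least $m-22\rho$. Finally, $|U|/|B|\to1$, and the sprinkled configuration is dominated by $\phi_{B,\beta}$.
\end{proof}

\subsection{Renormalization}

We now run the scheme of Newman and Schulman \cite{NS}, in the form given by Duminil-Copin, Garban and Tassion \cite{DGT}, and keep track of the exponent.

\begin{proof}[Proof of Proposition~\ref{prop:droplet}]
Take $0<\delta<\min\{m/11,\rho/13\}$ so small that $b:=2\beta(m-5\delta)^2>1$. Let $0<a<b-1$, and choose $\eta\in(0,1)$ with $(1-\eta)b-1>a$. By the choice of $\delta$ and $a$, we can make $2a$ arbitrarily close to $\kappa$. For large integers $K_0\le L_0$, define
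\[
K_n=2^nK_0,\qquad L_{n+1}=K_nL_n,\qquad\theta_0=m-\delta,\qquad\theta_{n+1}=\theta_n-2K_n^{-\eta}.
\]
If $K_0$ is large, then $\theta_n\ge m-2\delta$ for all $n$.

An $n$-\emph{cell} is an interval $[iL_n,(i+1)L_n)$, and an $n$-\emph{block} is a union of two consecutive $n$-cells. A block is \emph{good} if the configuration inside it has a cluster with at least $2\theta_nL_n$ sites, and \emph{bad} otherwise. The largest such cluster is its \emph{giant}. Let $u_n$ be the probability that an $n$-block is bad under its own free measure.

If the cells of a good block are not crowded, its giant has density greater than $m-5\delta$ in each of them. Two connected sets with such a density in an uncrowded cell must intersect. In particular, the giants of overlapping good $n$-blocks intersect.

\emph{Step 1: the recursion.} Consider an $(n+1)$-block with its free measure. Write $K=K_n$, and let $B_0,\dots,B_{2K-2}$ be its $n$-blocks. Outside an event of probability $2K^2u_n^2+CKe^{-cL_n}$, no $n$-cell is crowded and no two disjoint $n$-blocks are bad. If all $B_i$ are good, the large block is good.

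Otherwise, let $B_i$ be the first bad block. All blocks except $B_i$ and $B_{i+1}$ are good. The giants of the blocks before $B_i$ form a connected set $X$, and those after $B_{i+1}$ form a connected set $Y$. Counting the blocks of even index gives $|X\cup Y|\ge2\theta_nL_n(K-1)$. Let $T=\min\{i,2K-i-3\}$. If $T<K^{1-\eta}$, one of $X,Y$ already has $2\theta_{n+1}L_{n+1}$ sites.

If $T\ge K^{1-\eta}$, the large block is good as soon as $X$ is joined to $Y$. Condition on the edges shorter than $2L_n$. They determine the bad blocks, the sets $X,Y$ and their connectedness. The set $F$ of edges of length at least $2L_n$ between $X$ and $Y$ satisfies
\[
\sum_{e\in F}J_e\ge(m-5\delta)^2\sum_{\substack{1\le p,q\le T\\p+q\ge3}}(p+q+1)^{-2}\ge(m-5\delta)^2\log T-C .
\]
Opening edges of $F$ lowers the number of clusters by at most one. So, given all other edges, $F$ is closed with probability at most $2\prod_{e\in F}(1-p_e)\le CT^{-b}$. Since $B_i$ is bad with probability at most $u_n$, summing over $i$ gives
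\[
u_{n+1}\le2K_n^2u_n^2+CK_n^{1-(1-\eta)b}u_n+CK_ne^{-cL_n}.
\]

Let $v_n=\frac16K_0^{-2-a}(L_0/L_n)^a$, so that $v_{n+1}=K_n^{-a}v_n$. If $K_0$ is large, then $v_n\le\frac16K_n^{-2-a}$ for all $n$, and each of the first two terms above is at most $v_{n+1}/3$ whenever $u_n\le v_n$. By Lemma~\ref{lem:giant}, we can then choose $L_0$ so that $u_0\le v_0$ and the third term is at most $v_{n+1}/3$ for all $n$. By induction, $u_n\le CL_n^{-a}$.

\emph{Step 2: a droplet needs two bad blocks.} We now work under $\phi$. Let $L_{n+1}\le|I|<L_{n+2}$, and translate $I$ into $[0,L_{n+2})$. Let $\mathcal F$ consist of the $n$-blocks in $[-2L_{n+2},2L_{n+2})$ and, for each $k\ge n+2$, the $k$-blocks in $[L_k,2L_{k+1})$ or in $[-2L_{k+1},-L_k)$.

Since $K_n=L_n^{o(1)}$, the probability that two disjoint blocks of $\mathcal F$ are bad is at most
\[
C\Big(K_nK_{n+1}u_n+\sum_{k\ge n+2}K_ku_k\Big)^2\le|I|^{-2a+o(1)} .
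\]
The probability that one of their cells is crowded is at most $Ce^{-cL_n}$.

Outside these events, all bad blocks of $\mathcal F$ contain a common point $z$. Take an $n$-block in $I$ that does not contain $z$. Moving away from $z$, we find an infinite chain of good blocks of $\mathcal F$. Their giants are connected to each other, also at the changes of scale, because each scale covers a full cell of the next one. Hence infinite clusters cover at least $(m-5\delta)(|I|-4L_n)\ge(m-6\delta)|I|$ sites of $I$, for large $n$.

Given the edges, the contribution of the finite clusters to $\bar\sigma_I$ is symmetric. Therefore
\[
\PP(\bar\sigma_I\le m-13\delta)\le|I|^{-2a+o(1)}+\PP(\bar\sigma_I\ge m+\delta),
\]
and Lemma~\ref{lem:upper} completes the proof.
\end{proof}

\section{Correlations for $\alpha=2$}\label{sec:two}

\subsection{Disagreement clusters}

Given $(\sigma,\sigma')$, open each edge $uv$ with $t_u=t_v\ne0$ independently, with probability $q_{uv}=1-e^{-\lambda J_{uv}}$, where $\lambda=4\beta$. From now on, clusters refer to these edges. The cluster of $u$ is $C_u$, and $C_u=\emptyset$ if $t_u=0$. The joint law, still denoted by $\PP$, is translation invariant and mixing.

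In finite volume, given $s$, the field $t$ is a free Ising model at inverse temperature $2\beta$ on $\{s=0\}$, and we have just defined its random-cluster representation. So the clusters have independent uniform signs. Reversing $t$ on a cluster $C$ changes $\sum_I\sigma_u$ by $2|C\cap I|$. Hence the probability that some cluster has $\rho|I|$ sites in $I$ is at most twice that of $\{|\bar\sigma_I-m|\ge\rho\}$. The former event is an increasing union of local events, so this inequality passes to infinite volume. By Proposition~\ref{prop:droplet},
\begin{equation}\label{eq:dense}
\PP(\text{some cluster has at least $\rho|I|$ sites in }I)\le C|I|^{-\kappa+\varepsilon}.
\end{equation}

We also need an elementary bound. Explore a cluster one site at a time, revealing the edges from the current site to the sites not yet found. Each site produces an edge longer than $R$ with probability at most $C/R$. Let $\Sigma$ be the total length of the edges of length at most $R$ produced by the first $n$ sites. Since $\sum_{d\le R}d^{-2}(e^{d/R}-1)\le C\log R/R$,
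\begin{equation}\label{eq:length}
\EE[e^{\Sigma/R}]\le\exp(Cn\log R/R).
\end{equation}

\subsection{Sparse clusters are small}

A set is $(\rho,r)$-\emph{sparse} if it has at most $\rho r$ sites in each interval of length $r$. The next lemma concerns independent percolation and will be applied conditionally on the spins. It is a quantitative form of the cutting argument of Aizenman and Newman \cite{AN}.

\begin{lemma}\label{lem:sparse}
For every $\delta\in(0,1)$ there is $\rho>0$ such that the following holds for large $r$, with $T=\lceil r^{1+\delta}\rceil$. In independent percolation with parameters $q_{uv}$ on any $V\subset\Z$, the cluster $C$ of any $v\in V$ satisfies
\[
\EE\big[e^{|C|/T};\ C\text{ is $(\rho,r)$-sparse}\big]\le2 .
\]
\end{lemma}

\begin{proof}
By monotone convergence, we may assume that $V$ is finite.

\emph{Step 1: edges of length at most $T$.} Keep only these edges, and let $S$ be the cluster of $v$. For $z>v$, let $\mathcal F_z$ be generated by the edges inside $(-\infty,z)$, and let $S_z$ be the cluster of $v$ formed by them. Call $z$ a \emph{cut} if no open edge joins $S_z$ to $[z,\infty)$. The probability $\pi_z$ of this event given $\mathcal F_z$ satisfies
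\begin{equation}\label{eq:cut}
-\log\pi_z\le2\lambda\sum_{u\in S_z,\ z-u\le T}\frac1{z-u}.
\end{equation}
Call $z$ \emph{active} if $S_z$ is sparse and $\pi_z\ge T^{-\delta/4}$. Put $\xi_z=\pi_z^{-1}\ind_{\{z\text{ is a cut}\}}$ if $z$ is active, and $\xi_z=1$ otherwise. Then $\EE[\xi_z|\mathcal F_z]=1$ and $\xi_z\le T^{\delta/4}$.

Let $z'-z\ge r$ and $z'-z<T$. If $z$ is an active cut, then $S_{z'}=S_z$ is sparse, and \eqref{eq:cut} gives $\xi_{z'}\le(eT/(z'-z))^{2\lambda\rho}$. If $z$ is not active, then $\EE[\xi_z\xi_{z'}|\mathcal F_z]=1$. In all cases,
\[
\EE[\xi_z\xi_{z'}|\mathcal F_z]\le\big(eT/(z'-z)\big)^{2\lambda\rho}.
\]
Fix $z_0>v$, and let $W=[z_0,z_0+T)$ and $N=\sum_{z\in W}\xi_z$. Then $\EE[N|\mathcal F_{z_0}]=T$ and
\[
\EE[N^2|\mathcal F_{z_0}]\le2rT^{1+\delta/4}+(1+C\rho)T^2 .
\]
For small $\rho$ and large $r$, Chebyshev's inequality gives $\PP(N\le T/2\,|\,\mathcal F_{z_0})\le1/2$.

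Let $\mathcal A_{z_0}\in\mathcal F_{z_0+2T}$ be the event that $W$ contains no cut and $S_{z_0+T}$ is sparse. On this event, $N$ is the number of $z\in W$ with $\pi_z<T^{-\delta/4}$, while \eqref{eq:cut} gives $\sum_{z\in W}-\log\pi_z\le6\lambda\rho T(1+\log T)$. So $N\le T/2$ if $\rho$ is small, and $\PP(\mathcal A_{z_0}|\mathcal F_{z_0})\le1/2$.

Iterating, and arguing in the same way on the left, the probability that $S$ is sparse and not contained in $(v-2jT,v+2jT)$ is at most $2^{1-j}$. A sparse subset of this interval has at most $5\rho jT$ sites. For small $\rho$, it follows that
\begin{equation}\label{eq:short}
\EE\big[e^{(1+2\lambda)|S|/T};\ S\text{ is sparse}\big]\le2 .
\end{equation}

\emph{Step 2: all edges.} We use induction on $|V|$. Given $S$, the number $M$ of open edges longer than $T$ from $S$ to $V\setminus S$ satisfies $\EE[2^M|S]\le e^{2\lambda|S|/T}$. Explore the clusters of their endpoints one after another, each in the set of sites not yet found. If $C$ is sparse, so are all these clusters, and each contributes a factor at most $2$ by the induction hypothesis. The claim now follows from \eqref{eq:short}.
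\end{proof}

\begin{proposition}\label{prop:tail}
All clusters are finite almost surely, and $\PP(|C_0|\ge k)\le Ck^{-\kappa+\varepsilon}$ for every $\varepsilon>0$.
\end{proposition}

\begin{proof}
Fix a small $\delta$ and take $\rho$ from Lemma~\ref{lem:sparse}. By \eqref{eq:length} with $R=r^{1+3\delta}$, with probability tending to one the first $r^{1+2\delta}$ explored sites of $C_0$ lie in $W=[-r^{1+4\delta},r^{1+4\delta}]$. If $C_0$ is infinite, the cluster of $0$ inside $W$ then has at least $r^{1+2\delta}$ sites. The probability that it is this large and sparse tends to zero by Lemma~\ref{lem:sparse}. The probability that it is not sparse is at most $Cr^{4\delta-\kappa/2}\to0$ by \eqref{eq:dense}. So $C_0$ is finite.

Now take $r=\lceil k^{1-2\delta}\rceil$. By Lemma~\ref{lem:sparse}, $C_0$ is sparse and has at least $k$ sites with probability at most $2e^{-ck^\delta}$. Call $u$ \emph{dense} if $|C_u\cap[u-r,u+r]|\ge\rho r$. A cluster that is not sparse contains at least $\rho r$ dense sites. By translation invariance, the expected proportion of dense sites in $C_0$ equals $\PP(0\text{ is dense})$. Hence, by \eqref{eq:dense},
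\[
\PP(|C_0|<2k,\ C_0\text{ is not sparse})\le\frac{2k}{\rho r}\,\PP(0\text{ is dense})\le Ck^{2\delta}r^{-\kappa+\delta}.
\]
Summing over dyadic values of $k$ proves the claim, since $\delta$ is arbitrarily small.
\end{proof}

By the DLR equations, reversing $t$ on the finite cluster $C_0$ preserves $\PP$. Therefore
\begin{equation}\label{eq:Gconn}
G(y)=2\PP(y\in C_0),\qquad\EE[|C_0|;t_0=1]=\EE[|C_0|;t_0=-1]=\chi/4 .
\end{equation}

\subsection{Two-point correlations}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{The upper bounds.} Fix a small $\delta$. Let $n=r^{1-3\delta}$, $R=r^{1-2\delta}$ and $F_u=|C_u|\ind_{\{|C_u|\le n\}}$. Call an edge \emph{long} if its length exceeds $R$. We estimate $\EE|C_0\cap Y_r|$.

Clusters with more than $n$ sites contribute at most $2r\PP(|C_0|>n)$. By \eqref{eq:length}, at a total cost $O(r^{-2})$ we may also assume that the clusters of $0$ and of $y\in Y_r$ formed by the edges that are not long have diameter less than $r^{1-\delta}$. A self-avoiding open path from $0$ to $y$ then contains a long edge.

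Suppose that it contains exactly one, $(u,v)$. Then $v-u\in Y_r':=[r-2r^{1-\delta},2r+2r^{1-\delta}]$. Closing this edge costs a factor $e^{4\beta J_{uv}}-1$. It leaves a configuration with $0\in C_u$, $y\in C_v$, $t_u=t_v$ and $|C_u|,|C_v|\le n$. Summing over $y$ and $u$, and using translation invariance, we bound this contribution by
\begin{equation}\label{eq:one}
\sum_{z\in Y_r'}\big(e^{4\beta J(z)}-1\big)\,\EE[F_0F_z;\ t_0=t_z].
\end{equation}

If the path contains at least two long edges, close the first two. The same computation gives the bound
\[
C\sum_{|z|,|z'|>R}J(z)J(z')\,\EE\Big[\ind_{\{|C_0|\le n\}}\sum_{w\in C_0}F_{-z}F_{w+z'}\Big].
\]
By translation invariance, the expectation is at most $\frac12\EE[F_0F_{-z}^2]+\frac12\EE[F_0F_{z'}^2]\le\EE[F_0^3]$. So this contribution is at most $CR^{-2}\EE[F_0^3]$.

By Proposition~\ref{prop:tail}, $\EE[F_0^p]\le Cn^{\max\{p-\kappa,0\}+\delta}$. If $\kappa\le2$, all contributions are at most $r^{1-\kappa+O(\delta)}$. By \eqref{eq:Gconn} and monotonicity, $G(x)\le|x|^{-\kappa+o(1)}$.

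If $\kappa>2$, that is, if $\beta m^2>1$, all contributions but \eqref{eq:one} are $o(1/r)$ for small $\delta$. Moreover, $\EE|C_0|^2<\infty$. So $\chi<\infty$, and mixing and \eqref{eq:Gconn} give $\EE[|C_0||C_z|;t_0=t_z]\to\chi^2/8$. Thus
\[
\sum_{y\in Y_r}G(y)\le\Big(2\cdot4\beta\cdot\frac{\chi^2}8+o(1)\Big)\sum_{y\in Y_r}J(y),
\]
and Corollary~\ref{cor:window} yields \eqref{eq:main}.

\emph{The lower bound.} In view of Lemma~\ref{lem:lower}, it remains to show that $G(L)\ge L^{-\kappa-o(1)}$. Let $I_1=[L,2L)$ and $I_2=[3L,4L)$. For $y\in M\Z\cap[0,L)$ and $y'\in M\Z\cap[4L,5L)$, let $\mathcal G_{y,y'}$ be the following event:
\begin{itemize}
\item $\bar\sigma_{I_1}\ge m/2$ and $\bar\sigma_{I_2}\ge m/2$;
\item every interval $[p,q)$ with $q-p\ge M$ and $\{p,q\}\cap\{y,y'\}\neq\emptyset$ has a positive spin sum.
\end{itemize}
Given a small $\varepsilon>0$, the ergodic theorem gives $\PP(\mathcal G_{y,y'})\ge1-\varepsilon$ if $M$, and then $L$, are large.

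Let $H=\sum_{u\in[y,y'),\,v\notin[y,y')}J_{uv}\sigma_u\sigma_v$. Then $|H|\le2\log L+C$, and $\EE H=(2m^2+o(1))\log L$ because $G(x)\to0$. Hence $\EE[H|\mathcal G_{y,y'}]\le(2m^2+C\varepsilon)\log L$. By the DLR equations and Jensen's inequality, the image of $\mathcal G_{y,y'}$ under the reversal of the spins in $[y,y')$ has probability
\[
\EE[e^{-2\beta H};\mathcal G_{y,y'}]\ge\tfrac12L^{-4\beta m^2-C\varepsilon}.
\]
These images are disjoint. Indeed, two preimages of the same configuration would be opposite on an interval where both have a positive sum. There are at least $cL^2$ pairs $(y,y')$, so
\[
\PP(\bar\sigma_{I_1}\le-m/2,\ \bar\sigma_{I_2}\le-m/2)\ge cL^{-\kappa-C\varepsilon}.
\]

Let $\psi$ equal $1$ on $(-\infty,-m/2]$, vanish on $[0,\infty)$, and be linear in between. By Proposition~\ref{prop:droplet}, $\EE\psi(\bar\sigma_{I_i})\le CL^{-\kappa+\varepsilon}$. The functions $x\mapsto2x/m\pm\psi(x)$ are nondecreasing, so FKG and Lemma~\ref{lem:lower} give
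\[
cL^{-\kappa-C\varepsilon}-CL^{-2\kappa+2\varepsilon}\le\operatorname{Cov}\big(\psi(\bar\sigma_{I_1}),\psi(\bar\sigma_{I_2})\big)\le\frac4{m^2}\operatorname{Cov}(\bar\sigma_{I_1},\bar\sigma_{I_2})\le\frac4{m^2}G(L).
\]
Since $\kappa>0$ and $\varepsilon$ is arbitrarily small, the proof is complete.
\end{proof}

\section{Concluding Remarks}

Together with \cite{NSp,Ao}, Theorems~\ref{thm:A} and~\ref{thm:B} give the decay exponent of the two-point correlation for all $\alpha\in(1,2]$ and all $\beta\ne\beta_c$. For $\alpha=2$, they show that the susceptibility is finite if $4\beta m^2>3$ and infinite if $\beta>\beta_c$ and $4\beta m^2<3$.

We have not treated $\beta=\beta_c$. For $\alpha=2$ and $\beta m^2\le1$, we obtain the exponent but not the prefactor. The convergence of the cluster expansion and the $N$-point bounds of \cite{BC} remain low-temperature statements, and it would be interesting to extend the latter to all $\beta>\beta_c$.

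\end{document}
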